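# Closed orbits of Newtonian systems with Coriolis forces: a proof by ordinary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gołębiewska, Pérez-Chavela, Rybicki and Ureña proved that global branches of closed orbits emanate from possibly degenerate equilibria of planar and spatial Newtonian systems with Coriolis forces. Their proof rests on equivariant degree theory. We give a short proof of their theorems, with degenerate and resonant cases included, from the ordinary Leray–Schauder degree and Sard's theorem. It quotes no bifurcation theorem and computes no Morse index.

## 1. Introduction

### The theorems

Let $N\in\{2,3\}$, let $\Omega\subset\mathbb R^N$ be open, and let $V\in C^2(\Omega)$. We consider

$$\ddot q-2\alpha\dot q+V'(q)=0, \tag{1}$$

where $\alpha=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, bordered by a zero third row and column if $N=3$.

Put $\mathbb S^1=\mathbb R/2\pi\mathbb Z$. A *closed orbit* is a pair $(T,q)\in(0,\infty)\times C(\mathbb S^1,\Omega)$ such that $t\mapsto q(2\pi t/T)$ solves (1). The period $T$ need not be minimal. The orbit is *trivial* if $q$ is constant. Let $\Lambda$ be the closure in $\mathbb R\times C(\mathbb S^1,\Omega)$ of the set of nontrivial closed orbits. As in [9], a *branch* is a connected component of $\Lambda$ with at least one of these properties:

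- **(a)** it is unbounded;
- **(b)** the closure of the set of values of its loops meets $\partial\Omega$;
- **(c)** it is compact and contains at least two trivial closed orbits.

A branch *emanates from* each trivial closed orbit that it contains.

Fix an isolated critical point $q_0$ of $V$, and write $\operatorname{ind}(V',q_0)$ for its Brouwer index. If $N=2$, let $\beta=(\beta_1,\beta_2)$ be the eigenvalues of $V''(q_0)$. If $N=3$, write $q=(y,z)\in\mathbb R^2\times\mathbb R$ and assume

$$V_z(y,0)\equiv0,\qquad q_0=(y_0,0),\qquad \beta_3:=V_{zz}(q_0)>0. \tag{H}$$

In that case $\beta_1,\beta_2$ are the eigenvalues of $\widetilde V''(y_0)$, where $\widetilde V(y)=V(y,0)$ on $\widetilde\Omega=\{y:(y,0)\in\Omega\}$. Set

$$\sigma=\beta_1+\beta_2+4,\qquad \Delta=\sigma^2-4\beta_1\beta_2=(\beta_1-\beta_2)^2+8(\beta_1+\beta_2)+16,$$

and, where defined, $T_\pm=2\pi\sqrt2\,(\sigma\mp\sqrt\Delta)^{-1/2}$. We need three of the regions of [9]:

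$$\begin{aligned}
\mathcal R_0&=\{\beta_1,\beta_2<0:\ \sigma<0\text{ or }\Delta<0\},\\
\mathcal R_1&=\{\beta_1,\beta_2>0\},\\
\mathcal R_3&=\{\beta_1,\beta_2<0:\ \sigma>0\text{ and }\Delta>0\}.
\end{aligned}$$

**Theorem A.** *Let $N=2$.*

1. *If $\beta\in\mathcal R_0$, some neighbourhood of $q_0$ contains no periodic solution other than $q_0$.*
2. *If $\beta\notin\overline{\mathcal R_0}$ and $\operatorname{ind}(V',q_0)\ne0$, a branch emanates from $(T_-,q_0)$.*
3. *If $\beta\in\mathcal R_1\cup\mathcal R_3$, a branch also emanates from $(T_+,q_0)$.*

**Theorem B.** *Let $N=3$ and assume (H). If $\operatorname{ind}(\widetilde V',y_0)\ne0$, a branch emanates from $(2\pi/\sqrt{\beta_3},q_0)$.*

The index hypotheses hold automatically when $\beta_1\beta_2\neq0$. Thus these are the main results of [9], Theorems 3.1 and 3.3, at full strength. The corollaries and the four-body application in [9] follow from them as before.

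### Previous proofs

The proof in [9] puts (1) in Hamiltonian form and computes the Morse indices of $8\times8$ and $12\times12$ matrices. It then applies the Dancer–Rybicki theorem [3], which depends on the degree for equivariant gradient maps.

The shortest earlier route I know is that of García-Azpeitia and Ize [7], written for gravitational potentials. They use the small Hermitian matrices that also appear below, and they indicate how to treat isolated degenerate equilibria. Their global conclusion comes from a global Lyapunov–Schmidt reduction and the orthogonal degree developed in the monograph [12].

The classical global results on periodic orbits use homotopy theory [1], the Fuller index [2] or obstruction theory [11]. Recent treatments such as [8, 10] continue to use equivariant degrees.

### What is new

Only the proof is new. Its purpose is to remove the equivariant degree altogether.

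We add a friction parameter and one complex equation $\phi(q)=\varepsilon$, where $\phi$ is a component of the first Fourier coefficient. This equation fixes both amplitude and phase, and the resulting system has an ordinary degree. The difficulty is that $\phi$ may vanish further along the branch, for example at a multiply covered orbit. But at $\varepsilon=0$ the system regains its time-shift symmetry, and this forces the degree around such points to be zero. Vanishing of this kind is usually the reason for abandoning the Leray–Schauder degree (see [6]). Here it is what makes the argument work.

Several ingredients are known:

- The friction parameter is classical; see [1].
- The isolating neighbourhood in Lemma 1 follows Rabinowitz [14].
- Lemma 2 is a Borsuk–Ulam-type fact for circle actions; compare [5, 12, 13]. We give a direct proof.
- The reproduction of branches by multiple covers, used in Lemma 5, is noted in [7].

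Apart from basic analysis, we use three textbook tools:

- The Leray–Schauder degree [4]: its definition by finite-dimensional approximation, homotopy invariance, additivity, the formula for Cartesian products, and the value $\pm1$ at a nondegenerate solution.
- Sard's theorem for $C^1$ maps between manifolds of equal dimension.
- A compact component of a locally compact metric space has arbitrarily small compact open neighbourhoods. This is Whyburn's separation lemma [15, Ch. I], applied to the component and the boundary of a compact neighbourhood of it.

## 2. Setting

Translate so that $q_0=0$, and put $B=V''(0)$. For real $s$ define the Hermitian matrix and the polynomial

$$M(s)=B-s^2I-2is\alpha,\qquad P(s)=\det M(s).$$

Let $X=C(\mathbb S^1,\mathbb R^N)$ with the supremum norm, and write $\hat q(k)$ for Fourier coefficients. For $\lambda=(\tau,\mu)\in\mathbb R^2$ consider

$$q''-2\tau\alpha q'+\mu q'+\tau^2V'(q)=0,\qquad q:\mathbb S^1\to\Omega. \tag{2}$$

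We identify a closed orbit $(T,q)$ with the solution $((T/2\pi,0),q)$ of (2). We call any point $(\lambda,q)\in\mathbb R^2\times X$ *trivial* if $q$ is constant. Multiplying (2) by $q'$ and integrating gives $\mu\int|q'|^2=0$. So **the nontrivial solutions of (2) with $\tau>0$ are exactly the nontrivial closed orbits.**

For such an orbit, differentiate (2) and use Wirtinger's inequalities $\|q'\|_{L^2}\le\|q''\|_{L^2}\le\|q'''\|_{L^2}$. This gives $1\le2\tau+\tau^2\max|V''(q)|$. Hence $\tau>0$ on all of $\Lambda$.

**Compactness.** Let $\partial=d/d\theta$. The operator $A=(\partial^2-1)^{-1}$ maps $X$ boundedly into $C^2$, so $A$ and $\partial A$ are compact on $X$. Equation (2) is equivalent to

$$F(\lambda,q):=q+A\big(q+\tau^2V'(q)\big)+\partial A(\mu q-2\tau\alpha q)=0.$$

The map $F$ commutes with the shifts $q\mapsto q(\cdot+h)$.

Call $W\subset\mathbb R^2\times X$ *admissible* if it is open, bounded and shift-invariant, and its loops all take values in one compact subset of $\Omega$. Small metric neighbourhoods of a compact shift-invariant subset of $\mathbb R^2\times C(\mathbb S^1,\Omega)$ are admissible. On the closure of an admissible set the map $F-q$ is compact. Hence $\Lambda$ is locally compact, and a component of $\Lambda$ that satisfies neither (a) nor (b) is compact.

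**Linearization.** Write $q=x+u$, where $x\in\mathbb R^N$ is the mean and $u$ lies in the space $X_0$ of loops of mean zero. Then

$$F(\lambda,q)=-\tau^2V'(x)+L_\lambda u+E(\lambda,q), \tag{3}$$

where $E=\tau^2A\big(V'(x+u)-V'(x)-Bu\big)$. Since $V''$ is continuous,

$$\|E\|=o(1)\,\|u\|\quad\text{as }q\to0,\text{ uniformly for bounded }\lambda. \tag{4}$$

The linear operator $L_\lambda$ on $X_0$ is the identity plus a compact operator, and it depends polynomially on $\lambda$. For $\tau>0$ it multiplies $\hat u(k)$ by

$$-\frac{\tau^2M(k/\tau)+ik\mu I}{1+k^2}. \tag{5}$$

Since $M$ is Hermitian, the Fredholm alternative shows that for $\tau>0$ the operator $L_\lambda$ is invertible unless $\mu=0$ and

$$\tau\in\Sigma:=\{k/s:\ k=1,2,\dots,\ s>0,\ P(s)=0\}.$$

The set $\Sigma$ has no accumulation point.

If nontrivial zeros $(\lambda_n,x_n+u_n)$ of $F$ converge to $(\lambda,0)$, the mean-zero part of (3) gives

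$$\|L_\lambda u_n\|=o(\|u_n\|), \tag{6}$$

so $L_\lambda$ is not invertible. Thus $(\lambda,0)\in\Lambda$ implies $\tau\in\Sigma$.

**Lemma 1.** *Let $\lambda_0=(\tau_0,0)$ with $\tau_0>0$, and suppose that no branch emanates from $p_0=(\lambda_0,0)$. Then there is a compact shift-invariant set $S$ of zeros of $F$, whose only trivial point is $p_0$, with the following property. Every sufficiently small metric neighbourhood $U$ of $S$ is admissible, and all nontrivial zeros of $F$ in $\overline U$ lie in $S$.*

*Proof.* Let $\Lambda_0=\Lambda\cup\{p_0\}$. By hypothesis, the component of $p_0$ in $\Lambda_0$ is compact and has no other trivial point. Since $0$ is an isolated critical point and $\Sigma$ has no accumulation point, the other trivial points of $\Lambda_0$ form a closed subset of $\Lambda_0$. So the component has a compact, relatively open neighbourhood $S\subset\Lambda_0$ that avoids them.

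The set $S$ is shift-invariant, because the shifts of any point form a connected subset of $\Lambda_0$. It has positive distance from $\Lambda_0\setminus S$ and from $\{\tau\le0\}$. This gives the assertion about $U$. ∎

## 3. Two degree computations

For a unit vector $v\in\mathbb C^N$ put

$$\phi(q)=v^*\hat q(1),\qquad G(\lambda,q)=\big(\phi(q),F(\lambda,q)\big)\in\mathbb C\times X.$$

Identify $\mathbb C$ with $\mathbb R^2$. On the closure of an admissible set, $G$ is then a compact perturbation of the identity, so the Leray–Schauder degree applies. A shift by $h$ multiplies $\phi$ by $e^{ih}$.

### Away from the constant loops

**Lemma 2.** *If $W$ is admissible and contains no trivial point, and $G\ne0$ on $\partial W$, then $\deg(G,W,0)=0$.*

*Proof.* Let $X_n\subset X$ consist of the trigonometric polynomials of degree at most $n$. The Fejér operators $\Pi_n:X\to X_n$ commute with shifts and tend to the identity uniformly on compact sets. So for a fixed large $n$, the degree equals the Brouwer degree of the $C^1$ map

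$$g=\big(\phi,\ q+\Pi_n(F-q)\big)\quad\text{on }W_n=W\cap(\mathbb R^2\times X_n).$$

Let $\xi_1,\dots,\xi_m$ be the complex coordinates of $\hat q(1),\dots,\hat q(n)$. They have no common zero in $W_n$. A shift by $h$ multiplies $\xi_j$ by $e^{ik_jh}$, where $1\le k_j\le n$. Likewise, $g$ consists of a shift-invariant part $\bar g\in\mathbb R^N$ and complex components $g_0=\phi,g_1,\dots,g_m$. A shift multiplies $g_r$ by $e^{ik_rh}$, where $k_0=1$.

Take a prime $\ell>n$, and choose positive integers $e_{rj}$ with $e_{rj}k_j\equiv k_r\pmod\ell$. Perturb $g$ to the map with components

$$\bar g+b,\qquad g_r+\sum_{j=1}^m a_{rj}\,\xi_j^{\,e_{rj}}\qquad(b\in\mathbb R^N,\ a_{rj}\in\mathbb C).$$

This map still commutes with the shift by $2\pi/\ell$. Its derivative with respect to $(a,b)$ is onto at every point of $W_n$. Its zeros, with $(a,b)$ included among the variables, therefore form a $C^1$ manifold of the same dimension as the parameter space. Sard's theorem, applied to the projection onto that space, gives arbitrarily small $(a,b)$ for which $0$ is a regular value of the perturbed map.

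The shift by $2\pi/\ell$ has no fixed point in $W_n$, and it preserves orientation in both source and target. So the zeros fall into groups of exactly $\ell$ points with equal Jacobian signs. Hence the degree is divisible by every prime $\ell>n$, and must be zero. ∎

### Near a simple root

Assume now that

$$\omega>0\text{ is a simple root of }P,\qquad P(k\omega)\ne0\quad(k=2,3,\dots). \tag{7}$$

Put $\lambda_0=(1/\omega,0)$ and $p_0=(\lambda_0,0)$. Jacobi's formula gives

$$0\ne P'(\omega)=\operatorname{tr}\big(\operatorname{adj}M(\omega)\,M'(\omega)\big).$$

Thus $\operatorname{adj}M(\omega)\neq0$, so $\ker M(\omega)$ is spanned by one unit vector $v$, and $\operatorname{adj}M(\omega)$ is a multiple of $vv^*$. Consequently

$$v^*M'(\omega)v\in\mathbb R\setminus\{0\}. \tag{8}$$

We use this $v$ to define $\phi$.

**Lemma 3.** *Under (7), the point $p_0$ has arbitrarily small admissible neighbourhoods $W_0$ such that all zeros of $G$ in $\overline{W_0}$ are trivial and*

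$$\deg\big(G,W_0,(\varepsilon,0)\big)=\pm\operatorname{ind}(V',0)\quad\text{for all small }\varepsilon>0.$$

*Proof.* By (5) and (7), the kernel of $L_{\lambda_0}$ consists of the loops $2\operatorname{Re}(\zeta ve^{i\theta})$ with $\zeta\in\mathbb C$, and $\phi=\zeta$ on such a loop. So $u\mapsto(\phi(u),L_{\lambda_0}u)$ is injective. It is then bounded below, since $L_{\lambda_0}-I$ is compact.

Take a small open disc $D$ about $\lambda_0$ such that this bound persists on $\overline D$, $\tau>0$ on $\overline D$, and $L_\lambda$ is invertible on $\overline D\setminus\{\lambda_0\}$. For some $c>0$,

$$\|u\|\le c\big(\|L_\lambda u\|+|\phi(u)|\big)\quad(\lambda\in\overline D),\qquad \|u\|\le c\|L_\lambda u\|\quad(\lambda\in\partial D).$$

Let $W_0=\{\lambda\in D,\ |x|<\rho,\ \|u\|<\rho\}$. By (4), we can take $\rho$ so small that $W_0$ is admissible, $\|E\|\le\|u\|/(4c)$ on $\overline{W_0}$, and $V'(x)\neq0$ for $0<|x|\le\rho$.

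For $0\le t\le1$ put $F_t=-\tau^2V'(x)+L_\lambda u+tE$. At a zero of $F_t$ in $\overline{W_0}$, the mean part gives $\tau^2|V'(x)|\le\|E\|$, and the mean-zero part gives $\|L_\lambda u\|\le2\|E\|$. Therefore

$$\|u\|\le2c|\phi|,\qquad \tau^2|V'(x)|\le|\phi|,\qquad u=0\ \text{ if }\lambda\in\partial D.$$

The first inequality shows that the zeros of $G$ in $\overline{W_0}$ are trivial. The three statements together show that, for small $\varepsilon>0$, the equation $(\phi,F_t)=(\varepsilon,0)$ has no solution on $\partial W_0$.

We may thus compute the degree at $t=0$, and then deform the positive factor $\tau^2$ in front of $V'(x)$ to $1$. The resulting map is the Cartesian product of $x\mapsto-V'(x)$ and

$$H(\lambda,u)=\big(\phi(u),L_\lambda u\big).$$

The first factor has degree $\pm\operatorname{ind}(V',0)$. The equation $H=(\varepsilon,0)$ has exactly one solution, namely $\lambda=\lambda_0$, $u=2\varepsilon\operatorname{Re}(ve^{i\theta})$. It remains to check that this solution is nondegenerate.

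Let $(\dot\tau,\dot\mu,w)$ lie in the kernel of the derivative of $H$ there. Take the first Fourier coefficient of the second component and multiply by $v^*$. Since $v^*M(\omega)=0$, formula (5) yields

$$-\dot\tau\,v^*M'(\omega)v+i\dot\mu=0.$$

By (8), $\dot\tau=\dot\mu=0$. Then $L_{\lambda_0}w=0$ and $\phi(w)=0$, so $w=0$. Hence the second factor has degree $\pm1$. ∎

## 4. Global branches

**Proposition 4.** *If (7) holds and $\operatorname{ind}(V',0)\neq0$, a branch emanates from the closed orbit $(2\pi/\omega,0)$.*

*Proof.* Suppose not. Take $S$ and $U$ from Lemma 1, and $W_0\subset U$ from Lemma 3.

For $\varepsilon>0$, every solution of $G=(\varepsilon,0)$ in $\overline U$ is nontrivial, so it lies in $S\subset U$. Hence $\deg(G,U,(\varepsilon,0))$ is independent of $\varepsilon>0$. It is zero, because $\phi$ is bounded on $U$.

The set $Z=(S\setminus W_0)\cap\{\phi=0\}$ is compact and shift-invariant, and it has no trivial point. By Lemma 3 it is disjoint from $\overline{W_0}$. Let $W_1$ be a metric neighbourhood of $Z$, so small that $\overline{W_1}$ lies in $U\setminus\overline{W_0}$ and has no trivial point. (If $Z$ is empty, so is $W_1$.) All zeros of $G$ in $\overline{W_1}$ lie in $Z$. So for small $\varepsilon$, Lemma 2 gives

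$$\deg\big(G,W_1,(\varepsilon,0)\big)=\deg(G,W_1,0)=0.$$

Finally, $\phi$ has no zero on the compact set $S\setminus(W_0\cup W_1)$. So for small $\varepsilon>0$, all solutions of $G=(\varepsilon,0)$ in $\overline U$ lie in $W_0\cup W_1$. Additivity and Lemma 3 now give

$$0=\deg\big(G,U,(\varepsilon,0)\big)=\pm\operatorname{ind}(V',0)+0,$$

a contradiction. ∎

The next observation deals with resonances.

**Lemma 5.** *If a branch emanates from $(T,0)$, then one emanates from $(kT,0)$ for every integer $k\ge1$. Under (H), if a branch of the planar problem for $\widetilde V$ emanates from $(T,0)$, then so does a branch of the spatial problem.*

*Proof.* The maps $(T,q)\mapsto(kT,q(k\,\cdot))$ and $(T,y)\mapsto(T,(y,0))$ are continuous and injective. They send closed orbits to closed orbits, and preserve both triviality and nontriviality. Each therefore sends a branch $\mathcal B$ into a component $\mathcal B'$ of $\Lambda$.

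If $\mathcal B$ satisfies (a) or (b), so does $\mathcal B'$; for the second map, note that $\partial\widetilde\Omega\times\{0\}\subset\partial\Omega$. If $\mathcal B$ satisfies (c), then $\mathcal B'$ contains two trivial orbits, and it is compact unless it satisfies (a) or (b). ∎

## 5. Proofs of the theorems

Expanding a $2\times2$ determinant shows that in the planar problem $P$ equals

$$Q(s)=s^4-\sigma s^2+\beta_1\beta_2.$$

Its roots are given by $s^2=(\sigma\pm\sqrt\Delta)/2$. We first record a consequence of Section 4.

> **(∗)** In the planar problem with nonzero index, a branch emanates from $(2\pi/\omega,0)$ for every simple positive root $\omega$ of $Q$.

Indeed, if (7) holds, apply Proposition 4. Otherwise $k\omega$ is a root for some integer $k\ge2$, so the four roots are $\pm\omega$ and $\pm k\omega$. Apply Proposition 4 to $k\omega$, and then Lemma 5.

### Proof of Theorem A

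**Part 1.** For $\beta\in\mathcal R_0$ we have $Q>0$ on $\mathbb R$. Also $M(s)/s^2\to-I$ as $|s|\to\infty$. So there is $\kappa>0$ with $|M(s)\xi|\ge\kappa|\xi|$ for all $s\in\mathbb R$ and $\xi\in\mathbb C^2$. Choose a ball about $0$ on which $|V'(q)-Bq|\le\frac\kappa2|q|$. For a periodic solution of (1) in this ball, Parseval's identity over one period gives

$$\kappa\|q\|_{L^2}\le\|\ddot q-2\alpha\dot q+Bq\|_{L^2}=\|Bq-V'(q)\|_{L^2}\le\tfrac\kappa2\|q\|_{L^2}.$$

Hence $q=0$.

**Part 2.** By (∗), it suffices to show that $\Delta>0$ and $\sigma+\sqrt\Delta>0$, since $2\pi/T_-$ is then a simple positive root of $Q$.

- If $\beta_1\beta_2<0$, then $\Delta>\sigma^2$.
- If $\beta_1,\beta_2\ge0$, then $\sigma,\Delta>0$.
- If $\beta_1,\beta_2\le0$, then again $\sigma,\Delta>0$. Indeed, subtracting $\delta>0$ from both eigenvalues lowers $\sigma$ by $2\delta$ and $\Delta$ by $16\delta$. So $\sigma\le0$ or $\Delta\le0$ would imply $\beta\in\overline{\mathcal R_0}$.

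**Part 3.** On $\mathcal R_1\cup\mathcal R_3$ the index is $1$ and $0<\sqrt\Delta<\sigma$. So $2\pi/T_+$ is a simple positive root of $Q$, and (∗) applies. ∎

### Proof of Theorem B

By (H), $B=\operatorname{diag}(\widetilde V''(0),\beta_3)$, so $P(s)=(\beta_3-s^2)Q(s)$.

Near $0$, the derivative $V_z$ has the sign of $z$. The linear homotopy from $V'$ to $(\widetilde V'(y),z)$ can therefore vanish only on $z=0$, where it equals $(\widetilde V'(y),0)$. Hence $\operatorname{ind}(V',0)=\operatorname{ind}(\widetilde V',0)\ne0$.

Put $\omega=\sqrt{\beta_3}$, $\tau_0=1/\omega$, $\lambda_0=(\tau_0,0)$ and $p_0=(\lambda_0,0)$. Below, $k$ denotes a positive integer.

**Case 1: no $k\omega$ is a root of $Q$.** Proposition 4 applies.

**Case 2: some $k\omega$ is a simple root of $Q$.** By (∗), a planar branch emanates from $(2\pi/(k\omega),0)$. Apply both parts of Lemma 5.

**Case 3: some $k\omega$ is a multiple root of $Q$.** Then $\Delta=0$ and $\beta_1\beta_2=(k\omega)^4$, so $B$ is invertible. We obtain this case as a limit of Case 1.

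For $\delta>0$, the potential $V_\delta=V-\frac\delta2|y|^2$ has discriminant $-16\delta$, so its polynomial $Q$ has no real root. In particular its critical point $0$ is nondegenerate. By Case 1, it has a branch $\mathcal B_\delta$ containing $p_0$. Its set $\Sigma$ is $\{\tau_0,2\tau_0,\dots\}$.

Choose $r\in(0,\tau_0)$ so that $L_\lambda$ is invertible for $0<|\lambda-\lambda_0|<r$. As $B$ is invertible, we may also require that $0$ is the only critical point of $V_\delta$ in $|q|<r$, for all small $\delta\ge0$. Put $O=\{|\lambda-\lambda_0|<r,\ \|q\|<r\}$. For small $\delta>0$, the only trivial point of $\mathcal B_\delta$ in $O$ is then $p_0$.

Suppose that $V$ has no branch emanating from $p_0$, and take $S$ and $U$ from Lemma 1. The trivial points outside $O$ form a closed set disjoint from $S$. So we can take $U$ so small that all trivial points of $\overline U$ lie in $O$.

If $\mathcal B_\delta$ were contained in $U$, it would satisfy none of (a), (b), (c). Being connected, it therefore contains a point $p_\delta\in\partial U$, and this point is nontrivial. By compactness, along a sequence $\delta\to0$ the points $p_\delta$ converge to a zero $p\in\partial U$ of $F$. By Lemma 1, $p$ is trivial. So $p=(\lambda,0)\in O$ with $\lambda\ne\lambda_0$, and $L_\lambda$ is invertible.

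However, replacing $V$ by $V_\delta$ changes the mean-zero part of (3) only by a term of norm at most a constant times $\delta\|u\|$. So (6) holds along the sequence $p_\delta$. This contradicts the invertibility of $L_\lambda$. ∎

**Remarks.** Case 2 includes the coincidence $\beta\in\mathcal R_3$, $T_+=2\pi/\sqrt{\beta_3}$. There the spatial bifurcation number of [9] is zero, so that criterion does not apply directly.

The equivariant theory also gives a sum formula for bifurcation numbers on compact branches. It is mentioned in [9], but it is not part of the theorems and is not used there. We do not reprove it.
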